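# A short proof of the universal Hölder estimate up to dimension 4 for stable solutions of half-Laplacian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabré and Sanz-Perela estimated stable solutions of $(-\Delta)^{1/2}u=f(u)$ in $H^{1/2}$ in all dimensions, and in $C^\alpha$ for $n\le 4$, uniformly over nonnegative convex nonlinearities $f$. We give a short, self-contained proof of both estimates. It uses two test functions and textbook facts on harmonic functions, and needs no compactness argument, Hessian estimate, or covering lemma. It also shows that convexity of $f$ is unnecessary.

The new step is to add, to the modulus of the horizontal gradient of the harmonic extension, a corrector with zero trace. Stability then gives a weighted $H^1$ bound in terms of the $L^1$ norm.

## 1. Introduction and results

Stable solutions of $-\Delta u=f(u)$ with $f\geq0$ satisfy an interior Hölder estimate, independent of $f$, in dimensions $n\le 9$. This theorem is due to Cabré, Figalli, Ros-Oton, and Serra [3]. Its first nonlocal counterpart was found by Cabré and Sanz-Perela [4] for the equation

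$$(-\Delta)^{1/2}u=f(u)\quad\text{in }B_1\subset\mathbb R^n. \tag{1.1}$$

Our purpose is to prove their result by elementary means.

With $p_n=\pi^{-(n+1)/2}\,\Gamma(\frac{n+1}2)$, the operator and its energy seminorm are

$$(-\Delta)^{1/2}u(x')=p_n\,\mathrm{P.V.}\!\int_{\mathbb R^n}\frac{u(x')-u(z')}{|x'-z'|^{n+1}}\,dz',\qquad [u]^2_{H^{1/2}(U)}=\frac{p_n}2\int_U\!\int_U\frac{|u(x')-u(z')|^2}{|x'-z'|^{n+1}}\,dx'dz'.$$

A solution of (1.1) is *stable* when

$$\int_{B_1}f'(u)\,\xi^2\,dx'\le[\xi]^2_{H^{1/2}(\mathbb R^n)} \tag{1.2}$$

for each $\xi\in H^{1/2}(\mathbb R^n)$ compactly supported in $B_1$. Outside $B_1$ we only require the finiteness of

$$\|u\|_{L^1_{1/2}(\mathbb R^n)}:=\int_{\mathbb R^n}\frac{|u(x')|}{(1+|x'|^2)^{(n+1)/2}}\,dx'.$$

The following result contains [4, Theorem 1.1], where $f$ is in addition convex and $C^{1,\gamma}$.

**Theorem 1.1.** *Let $n\ge1$ and let $f\in C^1(\mathbb R)$ be nonnegative. Assume that $u\in C^2(B_1)\cap L^1_{1/2}(\mathbb R^n)$ is a stable solution of (1.1).*

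*Then,*

$$[u]_{H^{1/2}(B_{1/2})}\le C\|u\|_{L^1_{1/2}(\mathbb R^n)} \tag{1.3}$$

*and*

$$\|u\|_{C^\alpha(\overline B_{1/2})}\le C\|u\|_{L^1_{1/2}(\mathbb R^n)}\qquad\text{if }1\le n\le4, \tag{1.4}$$

*where $\alpha>0$ and $C$ depend only on $n$.*

The whole argument takes place in a half-ball. We write $x=(x',y)\in\mathbb R^n\times\mathbb R$, $r=|x|$, and $v_r=\frac xr\cdot\nabla v$. Balls of $\mathbb R^{n+1}$ are denoted by $\mathcal B_\rho$. We set $\mathcal B_\rho^+=\mathcal B_\rho\cap\{y>0\}$ and $S_\rho^+=\partial\mathcal B_\rho\cap\{y>0\}$, and identify $B_\rho$ with $B_\rho\times\{0\}$. The operators $\nabla'$, $\operatorname{div}'$, and $\Delta'$ act on $x'$ only.

Let $\mathcal S_n$ be the class of functions $v\in C^2(\mathcal B_1^+\cup B_1)$ which, for some nonnegative $f\in C^1(\mathbb R)$, satisfy

$$\Delta v=0\ \text{ in }\mathcal B_1^+,\qquad -v_y=f(v)\ \text{ on }B_1, \tag{1.5}$$

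and

$$\int_{B_1}f'(v)\,\xi^2\,dx'\le\int_{\mathcal B_1^+}|\nabla\xi|^2\,dx \tag{1.6}$$

for all Lipschitz $\xi$ compactly supported in $\mathcal B_1^+\cup B_1$. The harmonic extension of the function $u$ in Theorem 1.1 lies in $\mathcal S_n$ (Lemma A.1). Since $f$ is allowed to change, the class is invariant under

$$v\mapsto\lambda\, v\big((z',0)+\rho\,\cdot\,\big)-m,\qquad \lambda,\rho>0,\quad |z'|+\rho\le1,\quad m\in\mathbb R. \tag{1.7}$$

Our main tool is the next estimate, which gives more than (1.3) requires.

**Theorem 1.2.** *Let $n\geq 1$ and $v\in\mathcal S_n$.*

*Then,*

$$\int_{\mathcal B_{1/2}^+}y^{-1/2}|\nabla v|^2\,dx\le C\|v\|^2_{L^1(\mathcal B_1^+)}$$

*for a constant $C$ depending only on $n$.*

### 1.1. Known results and earlier proofs

The first bounds for stable solutions of fractional equations concerned zero exterior data and depended on $f$. They are due to Ros-Oton and Serra [9], to Ros-Oton [8] for the exponential nonlinearity, and to Sanz-Perela [10] in the radial case.

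The proof in [4] rests on a Sternberg–Zumbrun inequality for the full gradient of the extension $v$, which is where convexity enters. This gives an $L^2$ bound for $D^2v$. The energy estimate then follows from two interpolation inequalities and a covering lemma of Simon. The Hölder estimate also needs a compactness argument under a doubling condition and an iteration lemma for two coupled sequences. We use none of these ingredients.

Xiao [13] has recently reached the optimal dimensions for every power $s\in(0,1)$ of the Laplacian, again for nonnegative convex $f$. The method tests stability with a radial derivative corrected by harmonic replacement. It involves a heat semigroup and negative Sobolev norms on a logarithmic cylinder, and a comparison of energies in each angular mode. For $s=1/2$, that paper also points to a shorter derivation of the optimal range $n\le8$ (its Theorem 7.4). Our argument does not cover $5\le n\le 8$. For nonnegative, nondecreasing, convex $f$, Peng and Zou [7, Theorem 1.2] prove higher order Sobolev estimates in all dimensions.

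We know of no earlier proof of (1.3) or (1.4) without convexity.

### 1.2. Outline of the proofs

- **Step 1.** Let $\eta$ be a cut-off function. Sire and Valdinoci [11], following Sternberg and Zumbrun [12], took $\xi=|\nabla'v|\eta$ in (1.6). This extension of the trace $|\nabla' u|\eta$ loses information: for $n=1$ the resulting inequality is trivial. (Information of this kind is retained, in another form, in the $BV$ estimates of [5, 6].) We take instead
$$\xi=\big(|\nabla'v|+y^{3/2}g\big)\eta,\qquad g=C_0-v_y,$$
where the constant $C_0$ makes $g$ nonnegative. The trace is the same, and the cross term controls $\int y^{-1/2}g|\nabla'v|\eta^2$. The error is handled by computing $\operatorname{div}'(|\nabla'v|\nabla'v)$, as is done in [3] for the Laplacian. Since $g$ is a nonnegative harmonic function, $|\nabla g|\le Cg/y$, and one more integration by parts gives Theorem 1.2. This step is the new part of the paper.

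- **Step 2.** For $2\le n\le4$ we use the test function $r^{(1-n)/2}\,x\cdot\nabla v$ of [3, 4]. Following Cabré's quantitative approach to the local problem [1, 2], we also bound the $L^1$ oscillation of $v$ by its radial derivative. With Theorem 1.2, this shows that the scaled Dirichlet integral is halved whenever the radius is reduced by a fixed factor.

### 1.3. Plan of the article

Sections 2 and 3 carry out these two steps, and Section 4 deduces Theorem 1.1. The appendix proves two standard lemmas.

Throughout, $C$ denotes constants depending only on $n$, and integrals with no indicated domain are over $\mathcal B_1^+$. We use the Poincaré and trace inequalities, and the classical estimates for a function $h$ harmonic in $\mathcal B_\rho(x)$:

$$|\nabla h(x)|\le C\rho^{-n-2}\|h\|_{L^1(\mathcal B_\rho(x))},\qquad\text{and}\qquad|\nabla h(x)|\le\frac{n+1}\rho\,h(x)\ \text{ if }h\ge0. \tag{1.8}$$

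## 2. A weighted $H^1$ estimate in all dimensions

Both uses of stability start from the same identity. Let $h\in C^1(\mathcal B_1^+\cup B_1)$ be harmonic, and let $\eta$ be Lipschitz with compact support in $\mathcal B_1^+\cup B_1$. Since $|\nabla(h\eta)|^2=h^2|\nabla\eta|^2+\nabla h\cdot\nabla(h\eta^2)$, the divergence theorem gives

$$\int|\nabla(h\eta)|^2=\int h^2|\nabla\eta|^2-\int_{B_1}h\,h_y\,\eta^2\,dx'. \tag{2.1}$$

*Proof of Theorem 1.2.* By (1.7) we may assume that $\|v\|_{L^1(\mathcal B_1^+)}=1$.

**(a) A nonnegative harmonic function.** The first bound in (1.8), applied in $\mathcal B_{y/8}(x)$, gives

$$|\nabla v|\le Cy^{-n-2}\quad\text{in }\mathcal B_{7/8}^+. \tag{2.2}$$

Since $f\ge0$, we have $v_y\le0$ on $B_1$. Hence $\max\{v_y,0\}$, extended by zero to $\{y<0\}$, is continuous and subharmonic in $\mathcal B_1$. By (2.2), its power of exponent $p=1/(2n+4)$ is at most $Cy^{-1/2}$ in $\mathcal B_{7/8}^+$, and this is integrable. The mean value inequality with exponent $p$ (Lemma A.2) yields $v_y\le C_0$ in $\mathcal B_{3/4}^+$, with $C_0$ dimensional. Set

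$$g:=C_0-v_y,\qquad c:=|\nabla'v|.$$

Then $g$ is harmonic, $g_y=\Delta'v$, and $\nabla'g=-\nabla'v_y$. The second bound in (1.8), again in $\mathcal B_{y/8}(x)$, gives

$$g\ge0\quad\text{and}\quad y|\nabla g|\le Cg\qquad\text{in }\mathcal B_{5/8}^+. \tag{2.3}$$

Fix $\zeta\in C_c^\infty(\mathcal B_{5/8})$ with $0\le\zeta\le1$ and $\zeta=1$ in $\mathcal B_{1/2}$. Let $k=4n+9$ and $\eta=\zeta^k$, and define

$$I:=\int y^{-1/2}(c^2+g^2)\,\eta^2,\qquad E:=\int(c^2+g^2)\,\zeta^{2k-2}.$$

Both are finite. We will show that $I\le CE$ and then absorb $E$.

**(b) The use of stability.** We claim that

$$\int y^{-1/2}\,c\,g\,\eta^2\le CE. \tag{2.4}$$

Write $v_i=\partial_{x_i}v$ for $1\le i\le n$. The function $c$ is locally Lipschitz, and $c\nabla c=\sum_iv_i\nabla v_i$ almost everywhere. Therefore, almost everywhere,

$$\sum_{i=1}^n|\nabla(v_i\eta)|^2=|\nabla(c\eta)|^2+\mathcal A^2\eta^2,\qquad\text{where }\ \mathcal A^2:=\sum_{i=1}^n|\nabla v_i|^2-|\nabla c|^2\ge0.$$

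Each $v_i$ is harmonic and satisfies $-\partial_yv_i=f'(v)v_i$ on $B_1$. Summing (2.1) over $h=v_i$, we get

$$\int|\nabla(c\eta)|^2+\int\mathcal A^2\eta^2=\int c^2|\nabla\eta|^2+\int_{B_1}f'(v)\,c^2\eta^2\,dx'. \tag{2.5}$$

Now let $\phi:=y^{3/2}g\eta$. This function is $C^1$ up to $B_1$, where it vanishes together with its gradient. For $y>0$,

$$\Delta\phi=\tfrac34y^{-1/2}g\eta+3y^{1/2}\eta\,\Delta'v+\Big\{3y^{1/2}g\eta_y+y^{3/2}\big(2\nabla g\cdot\nabla\eta+g\Delta\eta\big)\Big\}.$$

By (2.3), the term in braces is at most $Cg\zeta^{k-2}$ in absolute value, and $|\nabla\phi|\le Cg\zeta^{k-1}$.

Take $\xi=c\eta+\phi$ in (1.6). Integrating the cross term by parts, with no boundary contribution, we obtain

$$\int_{B_1}f'(v)\,c^2\eta^2\,dx'\le\int|\nabla(c\eta)|^2-2\int c\eta\,\Delta\phi+\int|\nabla\phi|^2.$$

Inserting this in (2.5) and using the formula for $\Delta\phi$, we find

$$\int\mathcal A^2\eta^2+\frac32\int y^{-1/2}c\,g\,\eta^2\le-6\int y^{1/2}\eta^2\,c\,\Delta'v+CE. \tag{2.6}$$

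To handle the last integral, we check that the $C^1$ field $c\nabla'v$ satisfies

$$\big|2c\,\Delta'v-\operatorname{div}'(c\nabla'v)\big|\le\sqrt n\,c\,\mathcal A. \tag{2.7}$$

Both sides vanish where $c=0$. At a point where $c>0$, rotate the horizontal coordinates so that $\nabla'v=c\,e_1$. At that point $\nabla c=\nabla v_1$, and so

$$\mathcal A^2=\sum_{i=2}^n|\nabla v_i|^2,\qquad\operatorname{div}'(c\nabla'v)=c\,\Delta'v+c\,v_{11}.$$

The left-hand side of (2.7) thus equals $c\,|\sum_{i=2}^nv_{ii}|$, and (2.7) follows from the Cauchy–Schwarz inequality.

Using (2.7) and integrating by parts in $x'$,

$$6\left|\int y^{1/2}\eta^2c\,\Delta'v\right|\le3\int c^2|\nabla'(\eta^2)|+3\sqrt n\int c\,\mathcal A\,\eta^2\le CE+\int\mathcal A^2\eta^2.$$

Together with (2.6), this proves (2.4).

**(c) From the product to the squares.** Since $\nabla'v_y=-\nabla'g$ and $g_y=\Delta'v$,

$$-\partial_y(c^2+g^2)=4\,\nabla'v\cdot\nabla'g-2\operatorname{div}'(g\nabla'v).$$

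Multiply by $y^{1/2}\eta^2$ and integrate by parts. The weight vanishes on $B_1$, and we get

$$\frac12I=4\int y^{1/2}\eta^2\,\nabla'v\cdot\nabla'g+\int y^{1/2}\Big\{2g\,\nabla'v\cdot\nabla'(\eta^2)-(c^2+g^2)(\eta^2)_y\Big\}.$$

The last integral is at most $CE$. By (2.3), $y^{1/2}|\nabla'v\cdot\nabla'g|\le Cy^{-1/2}cg$ on the support of $\eta$. Hence (2.4) gives

$$I\le CE. \tag{2.8}$$

**(d) Absorption.** Let $\delta>0$. Distinguishing the cases $y^{1/2}\le\delta\zeta^2$ and $y^{1/2}>\delta\zeta^2$, we see that

$$\zeta^{2k-2}\le\delta\,y^{-1/2}\zeta^{2k}+\delta^{1-k}y^{(k-1)/2}.$$

Since $(k-1)/2=2n+4$, (2.2) gives $y^{(k-1)/2}(c^2+g^2)\le C$ in $\mathcal B_{5/8}^+$. Thus $E\le\delta I+C\delta^{1-k}$. For a small dimensional $\delta$, (2.8) now yields $I\le C$. The theorem follows, because $\eta=1$ in $\mathcal B_{1/2}$ and $|\nabla v|^2\le c^2+2g^2+2C_0^2$. ∎

## 3. Decay of the scaled Dirichlet integral

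For $v\in\mathcal S_n$ and $0<\rho\le1$, set

$$D(\rho):=\rho^{1-n}\int_{\mathcal B_\rho^+}|\nabla v|^2.$$

Replacing $v$ by $v(R\,\cdot)$ replaces $D(\rho)$ by $D(R\rho)$.

The first lemma is the computation of [4, Section 2], which adapts [3, Lemma 2.1]. We keep the contribution of the inner ball, since it shortens the iteration below. This is the only place where the dimension is restricted.

**Lemma 3.1.** *Let $2\le n\le4$, $v\in\mathcal S_n$, and $0<\varepsilon<1/2$.*

*Then,*

$$D(\varepsilon)+\int_{\mathcal B_{1/2}^+\setminus\mathcal B_\varepsilon^+}r^{1-n}v_r^2\le C\,D(1).$$

*Proof.* The function $w:=x\cdot\nabla v=rv_r$ is harmonic, and $-w_y=f(v)+f'(v)w$ on $B_1$. Let $\eta$ be as in (2.1). From (1.6) with $\xi=w\eta$ and (2.1) with $h=w$,

$$-\int_{B_1}f(v)\,w\,\eta^2\,dx'\le\int w^2|\nabla\eta|^2.$$

The Pohozaev field $Z:=|\nabla v|^2x-2w\nabla v$ has divergence $(n-1)|\nabla v|^2$, and its outer normal component on $B_1$ is $-2f(v)w$. The left-hand side above is therefore $\frac12\int\operatorname{div}(\eta^2Z)$, which gives

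$$\int\Big\{\big((n-1)\eta^2+x\cdot\nabla(\eta^2)\big)|\nabla v|^2-2w\,\nabla v\cdot\nabla(\eta^2)-2w^2|\nabla\eta|^2\Big\}\le0.$$

Choose $\eta=\max\{r,\varepsilon\}^{(1-n)/2}\zeta$, with $\zeta$ as in Section 2. The integrand is

- equal to $(n-1)\,\varepsilon^{1-n}|\nabla v|^2$ for $r<\varepsilon$;
- equal to $\frac12(n-1)(5-n)\,r^{1-n}v_r^2$ for $\varepsilon<r<1/2$;
- at least $-C|\nabla v|^2$ for $r>1/2$.

The first two coefficients are positive when $2\le n\le4$. ∎

The second lemma is a half-ball version of Cabré's radial Poincaré inequality [1], and its proof adapts his duality argument. It uses only the sign of the flux.

**Lemma 3.2.** *Let $v\in C^2(\overline{\mathcal B_1^+})$ be harmonic, with $v_y\le0$ on $B_1$, and let $m$ be its average over $S_1^+$.*

*Then,*

$$\|v-m\|_{L^1(\mathcal B_1^+)}\le C\int_{S_1^+}|v_r|.$$

*Proof.* The outer normal derivative $\partial_\nu v$ has zero integral over $\partial\mathcal B_1^+$ and is nonnegative on $B_1$. Hence

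$$\int_{\partial\mathcal B_1^+}|\partial_\nu v|\le2\int_{S_1^+}|v_r|. \tag{3.1}$$

Take $\psi\in C_c^\infty(\mathcal B_1^+)$ with $|\psi|\le1$, and extend it evenly in $y$. Its Newtonian potential $N$ is smooth, solves $-\Delta N=\psi$, and satisfies $|N|+|\nabla N|\le C$ in $\overline{\mathcal B_1}$. Let $h$ be the harmonic function in $\mathcal B_1$ with boundary values $N_r$. Then $|h|\le C$ by the maximum principle, and so $|h(x)-h(0)|\le C|x|$ by (1.8). The function

$$\varphi(x):=N(x)-\int_0^1\frac{h(tx)-h(0)}t\,dt$$

is thus bounded by $C$. It is smooth in $\overline{\mathcal B_1}$ and even in $y$. Moreover, $-\Delta\varphi=\psi$, $\varphi_y=0$ on $B_1$, and $\varphi_r$ equals the constant $h(0)$ on $\partial\mathcal B_1$.

Since $v-m$ has zero average on $S_1^+$, Green's formula and (3.1) give

$$\int(v-m)\,\psi=\int_{\partial\mathcal B_1^+}\varphi\,\partial_\nu v\le C\int_{S_1^+}|v_r|.$$

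We conclude by taking the supremum over $\psi$. ∎

Combining the two lemmas with Theorem 1.2, we obtain the decay.

**Proposition 3.3.** *Let $2\le n\le4$ and $v\in\mathcal S_n$.*

*Then,*

$$D(\rho)\le C\rho^{2\alpha}\|v\|^2_{L^1(\mathcal B_1^+)}\qquad\text{for }0<\rho\le1/2,$$

*where $\alpha\in(0,1)$ and $C$ depend only on $n$.*

*Proof.* Let $0<\theta<1/8$ and $4\theta<\rho<1/2$. Lemma 3.1, applied to $v(\frac\rho2\,\cdot)$ with $\varepsilon=2\theta/\rho$, gives $D(\theta)\le CD(\rho/2)$. Next apply Lemma 3.2 to $v(\rho\,\cdot)$, and Theorem 1.2 to $v(\rho\,\cdot)-m$, where $m$ is the average of $v$ on $S_\rho^+$. With the Cauchy–Schwarz inequality, we obtain

$$D(\theta)\le CD(\rho/2)\le C\|v(\rho\,\cdot)-m\|^2_{L^1(\mathcal B_1^+)}\le C\rho^{2-n}\int_{S_\rho^+}v_r^2.$$

Integrate with respect to $d\rho/\rho$ over $(4\theta,1/2)$ and use Lemma 3.1 once more:

$$D(\theta)\log\frac1{8\theta}\le C\int_{\mathcal B_{1/2}^+\setminus\mathcal B_{4\theta}^+}r^{1-n}v_r^2\le C\,D(1).$$

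The constant does not depend on $\theta$, so we can fix a dimensional $\theta$ for which $D(\theta)\le\frac12D(1)$. By scaling, $D(\theta\rho)\le\frac12D(\rho)$ for every $\rho\le1$.

Define $\alpha$ by $\theta^{2\alpha}=1/2$. If $\theta^{j+1}/2<\rho\le\theta^j/2$ with $j\geq 0$ an integer, then

$$D(\rho)\le\theta^{1-n}D(\theta^j/2)\le\theta^{1-n}2^{-j}D(1/2)\le C\rho^{2\alpha}D(1/2).$$

Finally, $D(1/2)\le C\|v\|^2_{L^1(\mathcal B_1^+)}$ by Theorem 1.2. ∎

## 4. Proof of the main result

*Proof of Theorem 1.1.* Let $v$ be the harmonic extension of $u$. By Lemma A.1, $v\in\mathcal S_n$ and $\|v\|_{L^1(\mathcal B_1^+)}\le C\|u\|_{L^1_{1/2}(\mathbb R^n)}$.

Apply the trace and Poincaré inequalities in the Lipschitz domain $\mathcal B_{1/2}^+$ to $v$ minus its average. With Theorem 1.2, they give

$$[u]_{H^{1/2}(B_{1/2})}\le C\|\nabla v\|_{L^2(\mathcal B_{1/2}^+)}\le C\|v\|_{L^1(\mathcal B_1^+)}.$$

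This proves (1.3). For (1.4), it suffices to show that

$$\|v(\cdot,0)\|_{C^\alpha(\overline B_{1/2})}\le C\|v\|_{L^1(\mathcal B_1^+)}\qquad\text{for all }v\in\mathcal S_n,\ 1\le n\le4. \tag{4.1}$$

Suppose first that $2\le n\le4$, and normalize $\|v\|_{L^1(\mathcal B_1^+)}=1$. We use Campanato's argument. For $z'\in\overline B_{1/2}$ and $\rho\le1/4$, let $m(z',\rho)$ be the average of $v$ over $\mathcal B_\rho^+(z'):=(z',0)+\mathcal B_\rho^+$. Poincaré's inequality and Proposition 3.3, applied to $v((z',0)+\frac12\,\cdot)$, give

$$\rho^{-n-1}\int_{\mathcal B_\rho^+(z')}|v-m(z',\rho)|\le C\Big(\rho^{1-n}\int_{\mathcal B_\rho^+(z')}|\nabla v|^2\Big)^{1/2}\le C\rho^\alpha.$$

If $\tilde z'\in\overline B_{1/2}$ and $|z'-\tilde z'|\le\rho/2$, then $\mathcal B^+_{\rho/2}(\tilde z')\subset\mathcal B_\rho^+(z')$, and hence

$$|m(z',\rho)-m(\tilde z',\rho/2)|\le C\rho^\alpha. \tag{4.2}$$

Taking $\tilde z'=z'$ and summing over the radii $2^{-j}\rho$, we get

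$$|v(z',0)-m(z',\rho)|\le C\rho^\alpha. \tag{4.3}$$

With $\rho=1/4$, this shows that $|v(z',0)|\le C$. If $0<|z'-\tilde z'|\le1/8$, choose $\rho=2|z'-\tilde z'|$ in (4.2) and use (4.3) at both points. This gives $|v(z',0)-v(\tilde z',0)|\le C|z'-\tilde z'|^\alpha$. For points farther apart, the same inequality follows from the uniform bound. Thus (4.1) holds for $2\le n\le4$.

For $n=1$ we add a variable, as in [4], and set $\tilde v(x_1,x_2,y):=v(x_1,y)$. This function satisfies (1.5) with $n=2$. It also satisfies (1.6): apply the stability of $v$ to each slice $\xi(\cdot,x_2,\cdot)$ and integrate in $x_2$. Hence $\tilde v\in\mathcal S_2$, and its $L^1$ norm in the unit half-ball is at most twice that of $v$. Estimate (4.1) for $\tilde v$, restricted to $x_2=0$, gives (4.1) for $v$. ∎

## Appendix A. Two auxiliary lemmata

The harmonic extension of $u\in L^1_{1/2}(\mathbb R^n)$ is the Poisson integral

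$$v(x',y)=\int_{\mathbb R^n}P(x'-z',y)\,u(z')\,dz',\qquad P(x',y)=\frac{p_n\,y}{(|x'|^2+y^2)^{(n+1)/2}}.$$

The kernel $P(\cdot,y)$ has integral one, and $v$ attains the boundary values $u$ continuously on any open set where $u$ is continuous.

**Lemma A.1.** *Let $u$ and $f$ be as in Theorem 1.1, and let $v$ be the harmonic extension of $u$.*

*Then, $v\in\mathcal S_n$ and $\|v\|_{L^1(\mathcal B_1^+)}\le C\|u\|_{L^1_{1/2}(\mathbb R^n)}$.*

*Proof.* The integral $\int_{\mathcal B_1^+}P(x'-z',y)\,dx$ is at most $1$ for every $z'$, and at most $C|z'|^{-n-1}$ for $|z'|\ge2$. The $L^1$ bound follows from Fubini's theorem.

For the regularity we use the following observation. Let $h$ be harmonic in $\mathcal B_1^+$ and continuous up to $B_1$, with $h(\cdot,0)\in C^j(B_1)$. Then its horizontal derivatives of order at most $j$ are continuous up to $B_1$. Indeed, let $\chi\in C_c^\infty(B_1)$ equal $1$ near a given point. The Poisson integral of $\chi h(\cdot,0)$ has the stated property, since horizontal derivatives commute with the convolution. Its difference with $h$ is smooth up to $\{y=0\}$ near that point, by odd reflection.

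Taking $h=v$ and $j=2$, we see that $\nabla'v$, $D^2_{x'}v$, and $v_{yy}=-\Delta'v$ are continuous up to $B_1$. So is $v_y$, by integration in $y$. For $x'\in B_1$, dominated convergence gives

$$-v_y(x',0)=\lim_{y\downarrow0}\frac{u(x')-v(x',y)}y=\lim_{y\downarrow0}\frac{p_n}2\int_{\mathbb R^n}\frac{2u(x')-u(x'+z')-u(x'-z')}{(|z'|^2+y^2)^{(n+1)/2}}\,dz'=f(u(x')).$$

Since $f(u)\in C^1(B_1)$, the observation also applies to $h=v_y$ with $j=1$. Thus $v\in C^2(\mathcal B_1^+\cup B_1)$, and (1.5) holds.

Finally, (1.6) follows from (1.2) and the sharp trace inequality $[\xi(\cdot,0)]^2_{H^{1/2}(\mathbb R^n)}\le\int_{\{y>0\}}|\nabla\xi|^2$, which is Dirichlet's principle in the half-space. ∎

The last lemma is the classical mean value inequality with a small exponent.

**Lemma A.2.** *Let $0<p<1$, and let $h\ge0$ be continuous in $\overline{\mathcal B_R}$ and subharmonic in $\mathcal B_R$.*

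*Then,*

$$(R-|x|)^{n+1}h(x)^p\le C_p\int_{\mathcal B_R}h^p\qquad\text{for }x\in\mathcal B_R,$$

*where $C_p$ depends only on $n$ and $p$.*

*Proof.* We may assume $h\not\equiv0$. Let $x_0$ maximize the left-hand side, and set $d=R-|x_0|>0$. By maximality, $h^p\le2^{n+1}h(x_0)^p$ in $\mathcal B_{d/2}(x_0)$. The mean value inequality in this ball gives

$$h(x_0)\le Cd^{-n-1}\int_{\mathcal B_{d/2}(x_0)}h\le C_p\,d^{-n-1}h(x_0)^{1-p}\int_{\mathcal B_R}h^p.$$

This is the desired bound at $x_0$, and hence at every point. ∎
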